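\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsthm, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Cat}{\operatorname{Cat}}

\begin{document}

\title[Rado's Theorem for almost graphical boundaries]{A short proof of
Rado's Theorem for almost graphical boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dean and Tinaglia generalized Rado's Theorem by showing that an embedded
minimal surface of any genus with ``almost graphical'' boundary is a graph
away from its boundary. We give a short proof, with explicit and slightly
better constants. It uses only the maximum principle, the local description
of how two minimal surfaces intersect, and elementary topology.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Rado's Theorem \cite{Ra} says that a minimal disk in $\mathbb{R}^3$ is a
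graph as soon as its boundary is a graph over a convex plane curve. Meeks
\cite{Me} removed the assumption that the surface is a disk. Dean and
Tinaglia \cite{DT} then allowed the boundary to be graphical only at a scale
$h$, and proved that a surface of genus $n$ is still graphical outside a
collar of width $(64n+30)h$.

Their proof, the only one we know of, starts from a point with vertical
tangent plane. Using results of Colding and Minicozzi \cite{CM1}, they extend
curves from this point along chains of balls, close them up inside a
dumbbell-shaped region, and show by a parity argument that the resulting loop
is nontrivial. They then route $n+1$ such dumbbells disjointly to the
boundary.

Our aim is to do without these constructions, and we achieve this by using the
genus first. Among $n+1$ parallel strips there is one containing no
nonseparating loop. In that strip, the Mayer--Vietoris sequence shows that
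points of the surface which are close in space are joined by a path that stays
nearby. This one fact excludes both vertical tangent planes and extra sheets.

The remaining ideas come from earlier work, although we prove what we need.
Catenoid barriers go back to Hoffman and Meeks \cite{HoMe}.
Lemma~\ref{barrier} is a variant of the results of \cite[Appendix A]{CM1}, and
the tangent catenoid in Lemma~\ref{vertical} comes from the proof of
\cite[Lemma I.0.11]{CM1}. From \cite{DT} we take the ideas of joining sheets
through the boundary, of counting $n+1$ distant loops, and of surrounding a
point by a graphical region. The vertical translation at the end is the
standard way to prove Rado's Theorem in arbitrary genus.

Besides the maximum principle for the harmonic coordinate functions and basic
algebraic topology, we will use two textbook facts.

\begin{itemize}
\item[(G)] Any $n+1$ disjoint simple closed curves in the interior of a
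compact connected surface of genus $n$ separate it.
\item[(I)] Let two minimal surfaces meet at a point $z$ interior to both.
Either they coincide near $z$, or their intersection near $z$ consists of
$2k\ge2$ embedded arcs which issue from $z$ and are otherwise disjoint. In the
latter case the surfaces cross transversely along these arcs away from $z$,
and $k\ge2$ if they are tangent at $z$. See \cite[Section 4.6]{CM2}.
\end{itemize}
The $2k$ sectors into which the arcs cut one surface thus lie on alternate
sides of the other. In particular, if one surface stays on one side of the
other, then they coincide near $z$.

Let $\Sigma$ be a compact embedded minimal surface with boundary $\sigma$.
Following \cite{DT}, we call $\sigma$ \emph{$C,h$-almost graphical} if

1) $\sigma$ is connected;

2) in suitably rotated coordinates, $|x_3|<Ch$ on $\sigma$;

3) for each $y\in\sigma$, exactly one component of $B_{4h}(y)\cap\sigma$ meets
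$B_{2h}(y)$.

\noindent
Write $\Pi(x)=(x_1,x_2)$, and let $B_r\subset\mathbb{R}^3$ and
$D_r\subset\mathbb{R}^2$ be the open ball and disk of radius $r$ about the
origin. The result is the following.

\begin{theorem}\label{main}
Let $C=1/8$. Let $\Sigma$ be a compact embedded minimal surface of genus
$n\ge0$ with $C,h$-almost graphical boundary $\sigma\subset\partial B_R$, and
set $\rho=R-(54n+26)h$. Then $\Sigma\cap\Pi^{-1}(D_\rho)$ is either empty or
the graph of a smooth function on $D_\rho$. In particular,
$\Sigma\cap B_{R-(64n+30)h}$ is graphical.
\end{theorem}

\section{Catenoid barriers}\label{catenoid}

From now on $\Sigma$ is as in Theorem~\ref{main}, scaled so that $h=1$. By the
maximum principle, $\Sigma$ lies in the slab $Z=\{|x_3|<1/8\}$ and has no
component without boundary. Hence $\Sigma$ is connected, so
\begin{equation}\label{clopen}
\text{an open and closed subset of $\Sigma$ which misses $\sigma$ is empty.}
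\end{equation}

For $y\in Z$ and $r\ge1/4$, consider the solid catenoid
$$K_r(y)=\Big\{x\in Z:\ |\Pi(x-y)|\le r\cosh\frac{x_3-y_3}{r}\Big\}.$$
Strict inequality defines its interior $K_r^\circ(y)$, and equality defines
the minimal surface $\Cat_r(y)$. The number $u=(x_3-y_3)/r$ satisfies $|u|<1$.
So the right-hand side is strictly increasing in $r$, its derivative being
$\cosh u-u\sinh u>0$. Also $1\le\cosh u\le1+|u|$, which gives
\begin{equation}\label{size}
Z\cap\{|\Pi(x-y)|<r\}\subset K_r^\circ(y),\qquad
K_r(y)\subset\{|\Pi(x-y)|<r+\tfrac14\}.
\end{equation}

We will shrink, expand and slide these catenoids.

\begin{lemma}\label{barrier}
Let $S\subset\Sigma\setminus\sigma$ be open, let
$\partial S=\overline S\setminus S$, and let $r>1/4$.
\begin{itemize}
\item[(a)] If $\partial S\subset K_r(y)$, then $S\subset K_r(y)$.
\item[(b)] If $K^\circ_r(y)$ meets $S$ but not $\partial S$, then $K_{1/4}(y)$
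meets $S$.
\item[(c)] If $K_{1/4}(y)$ meets $S$ and $e$ is a horizontal unit vector, then
$K_{1/4}(y+te)$ meets $\partial S$ for some $t\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\overline S$ meets one of our catenoids and lies on one side of it, then
$\partial S$ meets it too. Otherwise the compact set of contact points would
lie in $S$ and be open in $\Sigma$ by (I), contrary to \eqref{clopen}.

For (a), take the least $s\ge r$ with $\overline S\subset K_s(y)$. If $s>r$,
then $\overline S$ touches $\Cat_s(y)$ from the inside while $\partial S$ does
not. So $s=r$.

For (b), take the least $s\ge1/4$ such that $K_s(y)$ meets $\overline S$. Then
$s<r$, so $K_s(y)$ misses $\partial S$. If $s>1/4$, then $\overline S$ touches
$\Cat_s(y)$ from the outside. So $s=1/4$.

For (c), take the largest $t$ such that $K_{1/4}(y+te)$ meets $\overline S$.
Then $\overline S$ touches $\Cat_{1/4}(y+te)$ from the outside.
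\end{proof}

\section{The case of a trivial strip}\label{trivial}

By a \emph{strip} we mean a set $\{|x_i-c|<18\}\subset\mathbb{R}^3$ with
$i=1$ or $2$. Call it \emph{trivial} if every simple closed curve
$\gamma\subset\Sigma\setminus\sigma$ contained in it separates $\Sigma$. Since
$\sigma$ is connected, one side of such a curve is an open set
$S_\gamma\subset\Sigma\setminus\sigma$ with $\partial S_\gamma=\gamma$. In
genus zero, every strip is trivial.

Set $L=R/\sqrt2$, and write $\|q\|=\max(|q_1|,|q_2|)$ for $q\in\mathbb{R}^2$.
In this section we prove the following.

\begin{proposition}\label{onesheet}
Suppose that $\|q\|\le L-18$ and that $\{|x_i-q_i|<18\}$ is trivial for $i=1$
or $i=2$. Then at most one point of $\Sigma$ lies over $q$.
\end{proposition}

Fix such a $q$, and assume by symmetry that $i=1$. We will only use centers
$y\in Z$ with $\|\Pi(y)-q\|\le11$. For these $\|\Pi(y)\|\le L-7$, and
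\eqref{size} shows that $K_6(y)$ lies in the trivial strip and in $B_R$. In
particular, $K_6(y)$ misses $\sigma$. Let
$$Q(y)=\{|x_1-y_1|<5,\ |x_2-y_2|<1\},$$
so that $K_{1/4}(y)\subset Q(y)\cap Z\subset K_6^\circ(y)$. The next lemma is
the main step.

\begin{lemma}\label{join}
Any two points $a,b\in\Sigma\cap K_{1/4}(y)$ lie in the same component of
$\Sigma\cap Q(y)$.
\end{lemma}

\begin{proof}
Set
$$U^\pm=\{|x_1-y_1|<5,\ \pm(x_2-y_2)>-1\},\qquad X^\pm=\Sigma\cap U^\pm.$$
Then $X^+\cap X^-=\Sigma\cap Q(y)$, and $X=X^+\cup X^-$ is the part of $\Sigma$
where $|x_1-y_1|<5$.

We first join $a$ to $b$ in $X^+$. Let $S$ be the component of
$X^+\setminus\sigma$ containing $a$, so that
$\partial S\subset\sigma\cup\partial U^+$. By Lemma~\ref{barrier}(c), some
$a'\in\partial S$ lies in $K_{1/4}(y+te_2)\subset U^+$ with $t\ge0$. Thus
$a'\in\sigma$, and $a'$ is in the same component of $X^+$ as $a$. Obtain $b'$
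from $b$ in the same way. Both $a'$ and $b'$ satisfy
$$|x|^2=2L^2,\qquad |x_1-y_1|<\tfrac12,\qquad |x_3|<\tfrac18,\qquad
x_2>y_2-\tfrac12>-L.$$
Hence both lie on the graph $x_2=(2L^2-x_1^2-x_3^2)^{1/2}>L$ over the disk
$x_1^2+x_3^2<L^2$. This graph has slope at most one, so
$|a'-b'|^2\le2(1+\frac1{16})<4$. By condition 3), $a'$ and $b'$ are joined in
$\sigma\cap B_4(a')$. This set lies in $X^+$, because $|a'_1-y_1|<1/2$ and
$a'_2>L\ge y_2+7$. So $a$ and $b$ are joined in $X^+$, and by symmetry also in
$X^-$.

Now use homology with $\mathbb{Z}/2$ coefficients. As for any surface,
$H_1(X)$ is generated by simple closed curves $\gamma$ in the interior of $X$.
These lie in the trivial strip, and $S_\gamma\subset X$ by the maximum
principle for $x_1$. Therefore $H_1(X)=0$, and the Mayer--Vietoris sequence
shows that
$$H_0(X^+\cap X^-)\longrightarrow H_0(X^+)\oplus H_0(X^-)$$
is injective. The classes of $a$ and $b$ have the same image, so they are
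equal.
\end{proof}

\begin{lemma}\label{vertical}
If $z\in\Sigma$ and $\|\Pi(z)-q\|<5$, then the tangent plane to $\Sigma$ at $z$
is not vertical.
\end{lemma}

\begin{proof}
Suppose that a unit normal $\nu$ at $z$ is horizontal, and set $y=z+6\nu$.
Then $y\in Z$, $\|\Pi(y)-q\|\le11$, and $\Cat_6(y)$ is tangent to $\Sigma$ at
$z$. Every component of $\Sigma\cap K_6^\circ(y)$ meets $K_{1/4}(y)$ by
Lemma~\ref{barrier}(b). So $\Sigma\cap K_6^\circ(y)$ is connected by
Lemma~\ref{join}.

The set of points near which $\Sigma$ coincides with $\Cat_6(y)$ is open. As
$K_6(y)$ misses $\sigma$, it is also closed by (I), and so it is empty by
\eqref{clopen}. Hence $\Cat_6(y)$ cuts a neighborhood of $z$ in $\Sigma$ into
at least four sectors, alternately inside and outside $K_6(y)$.

Take short arcs from $z$ into two different inner sectors, and join their free
ends by an embedded arc in $\Sigma\cap K_6^\circ(y)$. Keep the part of this arc
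from its last point on the first short arc to its next point on the second.
With initial pieces of the short arcs, it forms a simple closed curve
$\gamma\subset K_6(y)$ which has an outer sector on each side at $z$. Since
$\gamma$ lies in the trivial strip, $S_\gamma$ is defined, and it contains
points outside $K_6(y)$. This contradicts Lemma~\ref{barrier}(a).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{onesheet}]
Take $y=(q,0)$. By Lemma~\ref{vertical}, $\Pi$ is a proper local
diffeomorphism from $\Sigma\cap Q(y)$ to the open rectangle $\Pi(Q(y))$. So
each component of $\Sigma\cap Q(y)$ is a covering space of this rectangle, and
therefore projects injectively. All points of $\Sigma$ over $q$ belong to
$K_{1/4}(y)$, and hence to a single component by Lemma~\ref{join}.
\end{proof}

\section{The general case}\label{general}

The genus enters only through the following lemma.

\begin{lemma}\label{count}
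Let $c\in\mathbb{R}$ and $i\in\{1,2\}$. At least one of the strips
$\{|x_i-c-38j|<18\}$, $j=0,\dots,n$, is trivial.
\end{lemma}

\begin{proof}
Otherwise each strip contains a nonseparating simple closed curve
$\gamma_j\subset\Sigma\setminus\sigma$. By (G), and since $\sigma$ is
connected, some component $S$ of $\Sigma\setminus\bigcup\gamma_j$ misses
$\sigma$. Its boundary lies in $\bigcup\gamma_j$.

The planes $\{x_i=c+38m+19\}$, $m\in\mathbb{Z}$, have distance at least one
from these curves. Hence $S$ misses all these planes, by \eqref{size} and
Lemma~\ref{barrier}(c) with $e$ parallel to them. Being connected, $S$ lies
between two consecutive planes, so $\partial S\subset\gamma_j$ for a single
$j$. Then $\gamma_j$ separates $S$ from $\sigma$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $p\in D_\rho$. We show that at most one point of $\Sigma$ lies over $p$.
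Rotate about the $x_3$-axis so that $p_1=p_2$. Then
$$\|p\|=|p|/\sqrt2<L-38n-18.$$
For $i=1,2$, Lemma~\ref{count} gives $c_i^-\in[p_i-38n,p_i]$ and
$c_i^+\in[p_i,p_i+38n]$ such that the strips $\{|x_i-c_i^\pm|<18\}$ are
trivial. The possibly degenerate rectangle
$P=[c_1^-,c_1^+]\times[c_2^-,c_2^+]$ contains $p$ and lies in
$\{\|q\|\le L-18\}$. So no point of $\sigma$ lies over $P$, and by
Proposition~\ref{onesheet} at most one point of $\Sigma$ lies over each point
of $\partial P$.

Suppose that two points of $\Sigma$ lie over $p$. By compactness there is a
largest $t>0$ for which
$$F=\Sigma\cap(\Sigma+te_3)\cap\Pi^{-1}(P)$$
is nonempty. The compact set $F$ lies over the interior of $P$. The surfaces
$\Sigma$ and $\Sigma+te_3$ cannot cross transversely there, since such a
crossing would survive a small increase of $t$. By (I), they coincide near
each point of $F$. So $F$ is open in $\Sigma$, contrary to \eqref{clopen}.

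Thus $\Pi$ is injective on $\Sigma'=\Sigma\cap\Pi^{-1}(D_\rho)$, a set which
misses $\sigma$. If a tangent plane to $\Sigma'$ were vertical, then by (I) its
intersection with $\Sigma'$ would contain three arcs with a common endpoint and
otherwise disjoint. The projection $\Pi$ would map their union continuously and
injectively into a line, which is impossible. Hence $\Pi:\Sigma'\to D_\rho$ is
an injective local diffeomorphism. It is proper, so its image is both open and
closed in $D_\rho$, and the theorem follows.
\end{proof}

\end{document}
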